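\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Lines on contact orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

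\section{Introduction}

Let $X$ be a contact Fano manifold with $b_2(X)=1$, other than
projective space. Kebekus \cite[thm.~4.4]{Keb01} proved that the
tangent directions of the lines through a general point span the
contact distribution, which is therefore unique. Much more is known
today: every contact Fano manifold is the adjoint variety of a simple
Lie algebra. See \cite{OAI26}, and also \cite{HLW26a,HLW26b,Fu26}.
Singular contact varieties were introduced in \cite{Smi22}, and lines
on the examples that come from nilpotent orbits are studied in
\cite{Kwo26}.

We extend both the spanning theorem and the classification to contact
Fano varieties with quotient singularities. Nothing is assumed about
the singular locus, the Picard number or the automorphism group.
Suppose first that the contact line bundle $L$ extends to a line bundle
on $X$, as required in \cite{Smi22}. We show that $X$ is then a finite
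quotient of an adjoint variety, and we list the groups which occur.
Lines span the contact distribution, and the contact structure is
unique, exactly when $X$ is not a quotient of $\P_{2n+1}$
(corollary~\ref{cor:cartier}).

This follows from a result which also covers the case where $L$ is only
$\mathbb Q$-Cartier. Let $\delta(X)$ be the smallest $L$-degree of a
rational curve with at most one orbifold point. We prove that
$\delta(X)=1$ if and only if $X$ is a finite quotient of an adjoint
variety other than $\P_{2n+1}$, and that $\delta(X)>1$ if and only if
$X$ is a finite quotient of a weighted projective space
(theorem~\ref{thm:main}). The threshold is optimal: the spanning
theorem fails for varieties with $b_2=1$ and $\delta$ arbitrarily close
to $1$. Our method does not apply to singularities other than quotient
singularities.

The main difficulty is that a conic might break into two lines which
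meet in an orbifold point. The pole cancellation used in the smooth
case is not available at such a node. We exclude these lines in
section~\ref{sec:lines}, by combining Kebekus' Chow variety argument
with a new vanishing statement. Section~\ref{sec:conics} then follows
the smooth case. Transverse conics were introduced by Wi\'sniewski
\cite{Wis00}. The two-point section and its extension over nodal conics
are due to \cite{OAI26} and \cite{HLW26a}. Descent along lines goes
back to Hwang \cite{Hwa07}, compare \cite[sect.~3]{Fu26}.

\section{Setup}

\subsection{Contact orbifolds}

Throughout, $X$ is a normal complex projective variety of dimension
$2n+1\geq 3$ with quotient singularities and with $-K_X$ ample. We
assume that $X_\reg$ carries an algebraic contact structure
$$
0\longrightarrow F\longrightarrow T\overset{\theta}{\longrightarrow}
L\longrightarrow 0 .
$$
Let $\X$ be the smooth Deligne--Mumford stack with coarse space $X$
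which agrees with $X$ over $X_\reg$. By Hartogs' theorem, $L$ and
$\theta$ extend to a contact structure on every chart of $\X$. We have
$-K_\X=(n+1)L$. Tangent vectors at singular points are always taken in
charts.

Orthogonality in $F$ refers to the symplectic form $d\theta|_F$. A map
is \emph{integral} if it pulls $\theta$ back to zero. An integral map
into a contact manifold of dimension $2m+1$ has rank at most $m$.

\begin{rem}\label{rem:fixed}
Let $\gamma$ be an element of an isotropy group which acts trivially on
the fibre of $L$. It acts symplectically on $F$, so its eigenvalues
other than $1$ form, say, $r$ pairs $\zeta,\zeta^{-1}$. Its age is $r$,
and its fixed locus in a chart is a contact submanifold of dimension
$2(n-r)+1$. If $\gamma$ acts non-trivially on $L$, its fixed locus is
integral.
\end{rem}

Let $\Y\subset T^*\X$ be the $\C^*$-bundle of non-zero multiples of
$\theta$. It carries the Liouville form $\lambda$ and the symplectic
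form $\omega=d\lambda$. In a local trivialization with fibre coordinate
$p$, we have $\lambda=p\theta$. Sections of $L^j$ are functions on $\Y$
which are homogeneous of degree $j$. The Hamiltonian vector field of a
section of $L$ projects to a contact vector field on $\X$. The bundle
$J=T_\Y/\C^*$ on $\X$ satisfies
\begin{equation}\label{eq:J}
0\to\O\to J\to T_\X\to 0,\qquad J\cong J^*\otimes L .
\end{equation}

We call $X$ a \emph{finite quotient} of $\tilde X$ if
$X=\tilde X/\Gamma$, where $\Gamma$ is finite and acts freely in
codimension one. We give $\tilde X$ the induced contact structure. The
map $\tilde\X\to\X$ is then finite and \'etale.

\subsection{Parameter spaces}

Let $\P(1,k)$, $k\geq1$, be the projective line with coordinate $t$ and
with an orbifold point of order $k$ at infinity. A \emph{teardrop} is a
non-constant representable morphism $f:\P(1,k)\to\X$. Its \emph{degree}
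is $d=\deg f^*L$, and $f(\infty)$ is its \emph{end point}. We call $f$
\emph{twisted} if $k>1$.

Over $\mathbb A^1$, a teardrop has a \emph{lift}
$\varphi:\mathbb A^1\to\Y$, unique up to a constant factor. In a chart
at the end point it has the form
\begin{equation}\label{eq:lift}
\varphi(t)=\bigl(g(s),\,t^du(s)\bigr),\qquad s=t^{-1/k},
\end{equation}
where $g$ and $u$ are holomorphic and $u(0)\neq0$.

Let $\delta(X)$ be the smallest degree of a teardrop. Teardrops exist
by proposition~\ref{prop:mori} below, and their degrees have bounded
denominators. Since $\P(1,k)$ is simply connected, $\delta$ does not
change under finite quotients.

We use the following facts.
\begin{enumerate}
\item Twisted stable maps of given genus, degree and number of markings
form a proper stack, whose coarse space is finite over that of stable
maps to $X$. This also holds for tame stacks over a Noetherian base
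\cite[thm.~1.4.1]{AV02}.
\item The usual deformation theory applies \cite{Ols06}. For a
teardrop, $\chi(f^*T_\X)$ equals $2n+1+(n+1)d$ minus the age at the end
point \cite[thm.~7.2.1]{AGV08}.
\item Vector bundles on $\P(1,k)$ are sums of line bundles \cite{MT12}.
We write $\O(a)$ for the line bundle of degree $a\in\frac1k\Z$. If $I$
is the ideal of the point at infinity, then
$\chi(\O(a)\otimes I)=\lceil a\rceil$.
\end{enumerate}

We regard teardrops as stable maps marked at infinity. A teardrop is
\emph{unsplit} if all maps in its connected component of the moduli
stack have irreducible domain. A reducible one-pointed stable map of
genus zero has an unmarked end component. By stability, this component
is a teardrop of strictly smaller degree. Hence a teardrop whose degree
is minimal among those in a given extremal ray is unsplit.

We need Mori's rigidity in the following form.

\begin{lem}\label{lem:rigid}
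Consider a $\P_1$-bundle with two disjoint sections over a complete
connected base, and a morphism from it to a projective variety which
contracts both sections but no fibre. Then the restrictions to the
fibres agree up to isomorphism of two-pointed curves.
\end{lem}

\begin{proof}
We may assume that the base is a smooth curve. Write the bundle as
$\P(\O\oplus N)$. The morphism is given by binary forms of some degree
$e>0$, whose coefficients are sections of line bundles $N'\otimes N^i$,
$0\leq i\leq e$. The contracted sections show that $N'$ and
$N'\otimes N^e$ are trivial. After a finite base change $N$ is trivial,
and all coefficients are constant.
\end{proof}

In particular, a component of unsplit teardrops has only finitely many
members with a given end point which pass through a second given point.

The next statement is Mori's theorem for orbifolds, compare
\cite{CT05,CT09} and \cite[sect.~2]{LZ25}. We recall the argument in
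the generality that we need.

\begin{prop}\label{prop:mori}
Every extremal ray of $X$ contains the class of a teardrop.
\end{prop}

\begin{proof}
Let $D$ be a basepoint-free divisor which supports the ray. Choose a
morphism $C\to\X$ from a smooth curve of genus at least two whose class
lies in the ray. Spread these data out over a finitely generated ring,
so that all fibres of $\X$ are smooth and tame, $L$ is ample and $D$ is
basepoint-free.

In positive characteristic, the composition with a high power of
Frobenius deforms with a point fixed. By bend-and-break, it degenerates
to a twisted stable map with a tree of rational curves attached. An end
of this tree is a teardrop of $D$-degree zero.

Among the teardrops of $D$-degree zero take one, $f$, of minimal degree
$d$. It is unsplit. Choose the coordinate so that $f(0)\neq f(\infty)$.
By lemma~\ref{lem:rigid}, the deformations of $f$ which fix these two
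points have dimension at most $1$. They have dimension at least
$(n+1)d-(2n+1)$, so $d\leq2$. This bound is independent of the
characteristic, and the moduli stack is of finite type over the base.
Such a teardrop therefore exists over $\C$.
\end{proof}

\subsection{Lines}

A \emph{line} is a teardrop of degree one. The isotropy group of
$\P(1,k)$ acts trivially on a line bundle of degree one. Thus
remark~\ref{rem:fixed} applies at the end point of a line and defines
an integer $0\leq r\leq n$, the \emph{age} of the line. A line is
twisted if and only if $r>0$.

\section{Deformations of teardrops}

We begin with an orbifold substitute for \cite[prop.~3.1]{Keb01}.

\begin{prop}\label{prop:xi}
Let $f_b$ be a holomorphic family of lines with lifts $\varphi_b$. In
the notation of \eqref{eq:lift}, put $\hat w_b=(g_b(0),u_b(0))\in\Y$
and $\xi=\omega(\partial_t\varphi,\cdot)$.
\begin{enumerate}
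\item Each line is integral, and $\xi$ is a covector on $\X$. For
finite $t$, we have $\xi|_F=p\,d\theta(\partial_tf,\cdot)$.
\item The covector $\xi$ extends holomorphically to $t=\infty$, where
its value is $\hat w$. It depends linearly on $\hat w$, and otherwise
not on the choice of the coordinate or the lift.
\item For every $t$ and every direction $\partial_b$ in the base,
\begin{equation}\label{eq:key}
\xi(\partial_bf)=\lambda(\partial_b\hat w).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We have $t\,ds/dt=-s/k$. The entire function
$\lambda(\partial_t\varphi)$ is therefore $O(s)$ at infinity, so it
vanishes. From $\omega=dp\wedge\theta+p\,d\theta$ we now get
$$
\xi=(\partial_tp)\,\theta+p\,d\theta(\partial_tf,\cdot)
=\Bigl(u-\frac{s}{k}u'\Bigr)\theta-\frac{su}{k}\,d\theta(g',\cdot).
$$
This gives (1) and the extension in (2). Replacing $\varphi(t)$ by
$a^{-1}\varphi(at+t_0)$ changes neither $\hat w$ nor $\xi$, and scaling
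$\varphi$ scales both.

The entire function $\lambda(\partial_b\varphi)$ equals
$t\,\lambda(\partial_b\hat w)+o(t)$. Hence
$\varphi^*\lambda=\alpha+t\,\hat w^*\lambda$ for a form $\alpha$ on the
base. Take the exterior derivative and evaluate on
$(\partial_t,\partial_b)$ to obtain (3).
\end{proof}

The following auxiliary result will allow us to assume that all
extremal rays are generated by lines. It is related to a conjecture of
Li and Zhou \cite{LZ25}.

\begin{prop}\label{prop:weighted}
If there is an unsplit teardrop of degree $d>1$, then $X$ is a finite
quotient of a weighted projective space.
\end{prop}

\begin{proof}
Put $A=\bigoplus_{j\geq0} A_j$, where $A_j=H^0(\X,L^j)$, and
$Y=\Spec A$. The complement of the vertex of $Y$ is the coarse space of
$\Y$. We will show that the vertex is a quotient singularity.

\subsection*{Step 1: a family of polynomial curves}
For $a\in A_j$ and a lift $\varphi$, the function $a\circ\varphi$ is a
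polynomial of degree at most $jd$. Fix $a_0\in A_{j_0}$, $j_0>0$, which
does not vanish at the end point. Normalize lifts so that
$a_0\circ\varphi$ is monic. Consider the deformations of the given
parametrized teardrop with fixed restriction to infinity, together with
a normalized lift. Let $P$ be an irreducible component of this space.

Let $R$ be the ring of functions on $P$ generated by the coefficients
of all $a\circ\varphi$, and put $\bar P=\Spec R$. The map $P\to\bar P$
is dominant and quasi-finite. Rescaling $t$ gives a grading of $R$: for
$a\in A_j$, the coefficient of $t^i$ has weight $jd-i$. Coefficients of
weight zero are constant, so $\bar P$ is a cone.

Translation of $t$ gives a derivation $\partial$ of $R$ of weight $-1$.
A multiple $\sigma$ of the second highest coefficient of
$a_0\circ\varphi$ has weight $1$ and satisfies $\partial\sigma=1$.

We claim that evaluation at $t=0$ is a finite map $\ev:\bar P\to Y$. A
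point $z\in\bar P$ with $\sigma(z)=0$ is a limit of points $z_i$ coming
from $P$ with $\sigma(z_i)=0$. The teardrops are unsplit, so a
subsequence converges to a teardrop in the moduli space. This means
that $z_i=\varepsilon_i\cdot z_i'$ with $\varepsilon_i\in\C^*$, where
the $z_i'$ converge to the lift of a teardrop. That lift is not the
vertex. Since the weights are positive, the $\varepsilon_i$ are
bounded. Thus $z$ is the vertex or the lift of a teardrop.

Every point of $\bar P$ is therefore the lift of a teardrop or a
translate of the vertex. Lifts avoid the vertex of $Y$. For a translate
of the vertex we have $a_0\circ\varphi=(t+t_0)^{j_0d}$. So only the
vertex maps to the vertex, and $\ev$ is finite.

\subsection*{Step 2: the splitting type}
Write $f^*J=\bigoplus_{i=1}^{2n+2}\O(a_i)$ for a general $f\in P$. The
ideal $I$ has no cohomology, so deformations are governed by
$f^*J\otimes I$. By \eqref{eq:J},
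$$
2n+2\;\geq\;\dim P\;\geq\;\sum\lceil a_i\rceil
=\tfrac12\sum\bigl(\lceil a_i\rceil+\lceil d-a_i\rceil\bigr)
\;\geq\;(n+1)\lceil d\rceil .
$$
Since $d>1$, equality holds throughout and $\ev$ is surjective. By
generic smoothness, the sections of $f^*J\otimes I$ generate the fibre
at $t=0$. Hence all $a_i$ are positive, and so
\begin{equation}\label{eq:ai}
0<a_i\leq1\qquad\text{for all }i .
\end{equation}
Let $P^0\subset P$ be the dense open set where \eqref{eq:ai} holds and
where $P\to\bar P$ is \'etale. It is invariant under translation, and
$P^0\to\Y$ is \'etale.

\subsection*{Step 3: the branch divisor}
View $\partial:A\to R$ as a multivalued vector field on $Y_\reg$. It is
locally bounded because $R$ is integral over $A$. By Hartogs' theorem
it is locally bounded in all charts of $\Y$ as well. It is homogeneous
of degree $-1/d$.

The field generated by $A$ and $\partial A$ is finite over $\Frac A$,
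hence stable under $\partial$, hence equal to $\Frac R$. Different
sheets of $\ev$ thus give different vectors at a general point of $Y$.

Restrict any branch of this vector field to a curve $\varphi\in P^0$.
In a frame of $J$ at the end point it is $O(|t|^{-1})$. Trivialize each
$\O(a_i)$ over $\mathbb A^1$. The components of the branch are then
locally bounded algebraic functions of order $O(|t|^{a_i-1})$. By
\eqref{eq:ai} they are constant. So every branch is single-valued along
$\varphi$.

Let $B\subset Y$ be a prime divisor over which $\Frac R$ ramifies.
Suppose that a component of $\ev^{-1}(B)$ is not invariant under
translation. A general translation orbit then crosses it transversally
at a general point. Since $P^0\to\Y$ is \'etale, the corresponding
curve $\varphi$ crosses $B$ transversally at a general point. It also
passes through a general point of $Y$. The monodromy about $B$
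therefore fixes every branch, a contradiction. Hence all components of
$\ev^{-1}(B)$ are invariant.

\subsection*{Step 4: descent}
Let $\tilde R$ be the integral closure of $A$ in the Galois closure of
$\Frac R$, and let $G$ be the Galois group. The grading extends to
$\tilde R$ and is preserved by $G$. Elements of weight zero are
constant.

Translations act on the normalization of $\bar P$. By step~3, if $z$ is
a local equation of $B$, then $\partial z/z$ is regular at the general
points of all divisors over $B$. It follows that $\partial$ and its
conjugates are derivations of $\tilde R$ which are tangent to all
ramification divisors.

Let $\gamma\in G$ fix such a divisor pointwise, and let $y\in\tilde R$
have weight $1$. Then $\partial(\gamma y-y)$ is a constant which
vanishes on the divisor, so it is zero. Hence
$\partial(\gamma y)=\partial y$ for all $\gamma$ in the subgroup $N$
generated by the inertia groups. The averages $\bar\partial$ and
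$\bar\sigma$ over $N$ therefore satisfy $\bar\partial\bar\sigma=1$.

The cone $Y'=\Spec\tilde R^N$ is \'etale over $Y$ in codimension one,
so it has quotient singularities away from its vertex. The derivation
$\bar\partial$ has negative weight and is thus locally nilpotent. It
defines an action of $\mathbb G_a$ on $Y'$, which moves the vertex
because $\bar\partial\bar\sigma=1$. So the vertex is a quotient
singularity too.

The universal cover of $Y_\reg$ is consequently finite. It extends to a
cone which is smooth at its vertex, that is, to a weighted affine
space. Taking $\operatorname{Proj}$ finishes the proof.
\end{proof}

\section{Lines through a given point}\label{sec:lines}

In this section and the next we assume that
\begin{equation}\label{eq:assume}
\delta(X)=1,\text{ and every extremal ray is generated by a line.}
\end{equation}
In particular, all lines are unsplit.

\begin{notation}
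Let $H$ be an irreducible component of the moduli stack of lines, of
age $r$. We replace $H$ by a normal projective variety which is finite
over it. Let $U\to H$ be the universal curve, $f:U\to\X$ the evaluation
and $w$ the end point map. The image of $w$ has dimension at most
$2(n-r)+1$.

Let $V_H\subset X\times X$ be the image of $(f,w)$, and let $V_{H,x}$
be its fibre over $x$ under the first projection. For general $x$, let
$W_{H,x}\subset F_x$ be the span of the tangent vectors at $x$ of the
members of $H$. These spaces form a subbundle $W_H$ over a dense open
set.
\end{notation}

Part (3) of the next lemma is the argument of \cite[sect.~4]{Keb01}.

\begin{lem}\label{lem:chow}
\begin{enumerate}
\item We have $\dim H=3n-r$, and $V_{H,x}$ has pure dimension $n-r$ for
every $x\in X$.
\item Every component of a fibre of $w:H\to X$ sweeps out a variety of
dimension at least $n+r$.
\item The cycles $V_{H,x}$ define a non-constant morphism
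$c_H:X\to\Chow(X)$. At general points its differential vanishes on
$W_H^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
Deformation theory gives $\dim H\geq\chi(f^*T_\X)-2=3n-r$. By
lemma~\ref{lem:rigid}, the map $(f,w)$ is finite away from the
diagonal, so $\dim V_H=\dim H+1$.

In a family of lines through a fixed point $x$, the end point map is
integral by \eqref{eq:key}. Remark~\ref{rem:fixed} gives
$\dim V_{H,x}\leq n-r$. Comparing dimensions, we obtain (1). The fibres
of $w$ have dimension at least $n+r-1$, and (2) follows from
lemma~\ref{lem:rigid}.

An equidimensional proper family of cycles over a normal complex
variety defines a morphism to the Chow variety
\cite[I.3.17, I.3.21]{K96}. If $c_H$ were constant, then $w$ would be
integral on all of $H$. Since $f$ is dominant, \eqref{eq:key} would
give $\xi=0$, which is absurd.

Finally, let $\Delta$ be a small disk tangent to $W_H^\perp$. By
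proposition~\ref{prop:xi}, the map $w$ is integral on $f^{-1}(\Delta)$,
so it has rank at most $n-r$ there. Its image therefore contains only
countably many subvarieties of dimension $n-r$. Hence $c_H$ is constant
on $\Delta$.
\end{proof}

Twisted lines satisfy an additional constraint.

\begin{lem}\label{lem:isotropic}
If $r>0$, then $W_H\subset W_H^\perp$.
\end{lem}

\begin{proof}
The inverse of $d\theta|_F$ is a pairing $F^*\otimes F^*\to L^{-1}$.
Apply it to the covectors $\xi_1,\xi_2$ of two lines through a common
point. By proposition~\ref{prop:xi}(2), this gives a section of
$$
w_1^*L\otimes w_2^*L\otimes f^*L^{-1}
$$
which is holomorphic on the whole proper stack $U\times_\X U$.

A component of this stack which dominates $X$ has dimension
$2n+1+2(n-r)$. The image of $(w_1,w_2)$ has dimension at most
$4(n-r)+2$. The fibres of $(w_1,w_2)$ thus have dimension at least
$2r-1>0$.

Take a complete curve in such a fibre, through a general point of the
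component. By lemma~\ref{lem:rigid}, the map $f$ is not constant on it.
Our line bundle has negative degree on this curve, so the section
vanishes there. It therefore vanishes on the component. By
proposition~\ref{prop:xi}(1), this is the assertion.
\end{proof}

If $b_2(X)=1$, then $c_H$ is finite, and the two lemmas show at once
that $r=0$ and $W_H=F$. The general case needs one more argument.

\begin{prop}\label{prop:untwisted}
There are no twisted lines.
\end{prop}

\begin{proof}
Assume that $H$ has age $r>0$, and let $c:X\to M$ be the Stein
factorization of $c_H$. By lemmas~\ref{lem:chow}(3) and
\ref{lem:isotropic}, the map $c$ contracts the members of $H$.
Lemma~\ref{lem:chow}(2) gives $\dim M\leq n+1-r$.

Since $c$ is not constant, it does not contract every extremal ray.
Choose a ray which is not contracted, and a component $H'$ of lines, of
age $r'$, which generates it. The map $c$ is finite on the fibres of
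the contraction of this ray. Lemma~\ref{lem:chow}(2) gives
$n+r'\leq\dim M$. Thus
$$
r=1,\qquad r'=0,\qquad \dim M=n .
$$
The marking of an untwisted line can be moved freely. So $V_{H',x}$ is
the union of the members of $H'$ through $x$. It has dimension $n$, and
$c$ maps it finitely onto $M$.

Let $\ell\in H$ be general, with end point $w_0$. Put $\mu=c(\ell)$ and
$\Phi=c^{-1}(\mu)$. Then $\Phi$ is irreducible of dimension $n+1$.

\subsection*{Claim}
There is a covector $\xi_0\in T^*_\mu M$ such that $\xi=c^*\xi_0$ along
$\ell$. In particular, $c^*\xi_0$ is a multiple of $\theta$ at $w_0$.

\subsection*{Application of the claim}
Let $x\in\ell$ be general. The tangent direction of $\ell$ at $x$ is
not in $W_{H'}^\perp$. Otherwise $c_{H'}$ would contract $\ell$. Since
$y\in V_{H',y}$ for all $y$, we would get $\ell\subset V_{H',x}$,
although $c$ is finite on this set.

So there is a component of the fibre of $f':U'\to X$ over $x$ whose
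general point $u$ is a pointed line with tangent vector not annihilated
by $c^*\xi_0$.

The map $(f',c\circ w'):U'\to X\times M$ is surjective, and both sides
have dimension $3n+1$. It is therefore quasi-finite at $u$, and
$c(w'(u))\neq\mu$. Let $S$ be a component through $u$ of the fibre of
$$
(c\circ f',c\circ w'):U'\to M\times M .
$$
Then $S$ is complete, $\dim S\geq n+1$, and $f'|_S$ is quasi-finite at
$u$. Hence $f'(S)=\Phi$.

The points of $S$ are two-pointed lines. By lemma~\ref{lem:rigid},
their compositions with $c$ are all isomorphic. So $c^*\xi_0$ is
non-zero on the tangent vector of each of them at its first point. For
one of them this point is $w_0\in\Phi$. By the claim, that line is not
integral. This contradicts proposition~\ref{prop:xi}(1).

\subsection*{Proof of the claim}
Let $\partial_b$ run through the first order deformations of the
parametrized line $\ell$ within $H$. Neither $\xi(\partial_bf(t))$ nor
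$dc(\partial_bf(t))$ depends on $t$. The first is constant by
\eqref{eq:key}, and the second because $c$ contracts the lines.

For general $t$, the vectors $\partial_bf(t)$ span the tangent space of
$X$. Those with fixed end point span $T_\Phi=\ker dc$, by
lemma~\ref{lem:chow}(2) and generic smoothness. By \eqref{eq:key},
$\xi$ annihilates them. So there is a covector $\xi_0$, independent of
$t$, with $\xi=c^*\xi_0$ for general $t$. By
proposition~\ref{prop:xi}(2), the equality extends to $t=\infty$, where
$\xi$ is a multiple of $\theta$.
\end{proof}

\begin{rem}\label{rem:free}
Every component of lines now consists of maps $\P_1\to\X$ and covers
$X$. Its general member is thus free, and the evaluation map is smooth
along it. As usual, a general member avoids any given subset of
codimension two, such as the singular locus. It meets any given reduced
divisor transversally.
\end{rem}

\begin{cor}\label{cor:pair}
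There are two free lines in $X_\reg$ which meet at a point where their
tangent vectors are not orthogonal.
\end{cor}

\begin{proof}
Otherwise $W_{H'}\subset W_H^\perp$ for all components $H$ and $H'$.
Then $c_H$ contracts all lines, hence all extremal rays. But $c_H$ is
not constant.
\end{proof}

\section{Conics through two points}\label{sec:conics}

Let $V$ be the union of the $V_H$. It contains the diagonal and has
codimension $n+1\geq2$ in $X\times X$.

Consider a twisted stable map of genus zero and degree two with two
untwisted markings. Assume that the pair of marked points is not mapped
into $V$. Since $\delta(X)=1$, the domain is either $\P_1$, or a union
of two lines with one marking on each. By
proposition~\ref{prop:untwisted}, the node is an ordinary one. We call
maps of these two shapes \emph{conics}.

A \emph{framing} of a conic is a choice of points $y_1,y_2\in\Y$ over
the two markings. A smooth framed conic lifts to a map
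$s:\C^2\setminus\{0\}\to\Y$, homogeneous of degree two, with
$s(1,0)=y_1$ and $s(0,1)=y_2$. This map is unique up to the signs of
the coordinates $(u,v)$. Define $\rho\in\C$ and tangent vectors $v_i$
at $y_i$ by
$$
s^*\lambda=\rho\,(u\,dv-v\,du),\qquad v_1=\partial_vs(1,0),\qquad
v_2=\partial_us(0,1).
$$
Then $\rho=\lambda(v_1)$. The quantities
$$
h=\rho^2,\qquad \eta_1=\rho v_1,\qquad \eta_2=\rho v_2
$$
do not depend on the signs. The function $h$ is homogeneous of degree
one in each $y_i$. It is thus a section of the pull-back of
$L\boxtimes L$.

\begin{lem}\label{lem:dh}
In a family of smooth framed conics,
\begin{equation}\label{eq:dh}
dh=\omega(\eta_2,dy_2)-\omega(\eta_1,dy_1).
\end{equation}
If $y_1$ is constant, then $y_2^*\omega$ is the pull-back under $v_1$
of the constant symplectic form on $T_{y_1}\Y$.
\end{lem}

\begin{proof}
By homogeneity, there are forms $\alpha_i$ on the base with
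$$
s^*\lambda=\rho\,(u\,dv-v\,du)+u^2\alpha_0+uv\,\alpha_1+v^2\alpha_2 .
$$
Take the exterior derivative. Contracting with $\partial_v$ at $(1,0)$
and with $\partial_u$ at $(0,1)$, we find
$$
\omega(v_1,dy_1)=\alpha_1-d\rho,\qquad
\omega(v_2,dy_2)=\alpha_1+d\rho .
$$
This gives \eqref{eq:dh}. We also have $d\alpha_2=y_2^*\omega$. If
$y_1$ is constant, then $s(1,t)=y_1+tv_1+O(t^2)$. For fixed $t$, the
pull-back of $\omega$ under $s(1,t)$ is
$d\alpha_0+t\,d\alpha_1+t^2d\alpha_2$. Compare the coefficients of
$t^2$.
\end{proof}

The next lemma is the pole cancellation of \cite{OAI26,HLW26a}.

\begin{lem}\label{lem:node}
Consider a family of framed conics over a reduced base in which the
smooth conics are dense. Then $h$, $\eta_1$ and $\eta_2$ extend
holomorphically, and $h$ vanishes on reducible conics. Near a reducible
conic whose branches are not orthogonal, $h$ is not identically zero.
\end{lem}

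\begin{proof}
Locally on the base, the family of curves is $z_0z_2=\tau z_1^2$ for a
holomorphic function $\tau$. The map lifts to a map $\Sigma$ from the
punctured affine cones to $\Y$ which is homogeneous of degree one. We
may assume that $\Sigma(1,0,0)=y_1$ and $\Sigma(0,0,1)=y_2$. For
$\tau\neq0$ we have $s(u,v)=\Sigma(u^2,\tau^{-1/2}uv,v^2)$. Hence
$$
v_i=\tau^{-1/2}e_i,\qquad \rho=\tau^{-1/2}\kappa,
$$
where the $e_i$ and $\kappa=\lambda(e_1)$ are holomorphic on the base.

Put $z_1=1$. Near the node, extend $\Sigma$ to a holomorphic map of
$z_0$, $z_2$ and the base point. For a fixed base point write
$\Sigma^*\lambda=q_0\,dz_0+q_2\,dz_2$. On the curve $z_0z_2=\tau$ this
form equals $-\kappa\,dz_0/z_0$, so
$$
\kappa=z_2q_2-z_0q_0 .
$$
Substitute $z_2=\tau/z_0$ and take the constant term of the Laurent
series. We obtain $\kappa=\tau\kappa'$ with $\kappa'$ holomorphic. For
$\tau=0$, the number $\kappa'$ is the value of
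$\omega(\partial_{z_0}\Sigma,\partial_{z_2}\Sigma)$ at the node. Since
both branches are integral, it vanishes only if they are orthogonal.
Finally, $h=\tau\kappa'^2$ and $\eta_i=\kappa'e_i$.
\end{proof}

Put one marking on each of the two lines of corollary~\ref{cor:pair}.
The resulting conic is unobstructed and can be smoothed. Let $K$ be the
component of the stack of two-pointed twisted stable maps which
contains it. Then $K$ is proper, of dimension $4n+2$.

\begin{lem}\label{lem:dominant}
The evaluation map $K\to X\times X$ is surjective and generically
finite.
\end{lem}

\begin{proof}
By lemma~\ref{lem:node}, a general member of $K$ is not integral. Every
curve contained in a fibre $V_x$ is integral by \eqref{eq:key}. So a
general point of $K$ does not lie over $V$, and $h\neq0$ there.

Suppose that a complete irreducible curve through this point is
contained in a fibre. The pull-back of $L\boxtimes L$ has degree zero
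on it, so $h$ has no zero there. All conics in this curve are therefore
smooth. This contradicts lemma~\ref{lem:rigid}.
\end{proof}

We may thus view $h$ as a multivalued algebraic section of
$L\boxtimes L$. Let $h_1,\dots,h_m$ be its distinct branches.

\begin{prop}\label{prop:descent}
We can write $X$ as a finite quotient of a variety $\tilde X$ such that
the $h_i$ are global holomorphic sections of $L\boxtimes L$ on
$\tilde\X\times\tilde\X$.
\end{prop}

\begin{proof}
Since $K$ is proper, lemma~\ref{lem:node} and \eqref{eq:dh} show that
the $h_i$ and their first derivatives are locally bounded on
$(X_\reg\times X_\reg)\setminus V$. Their symmetric functions extend
over $V$ by Hartogs' theorem. So they are locally bounded on all of
$X_\reg\times X_\reg$.

Let $B\subset X\times X$ be a prime divisor. We show that the monodromy
about $B$ is trivial. The argument is symmetric in the two factors, so
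assume that $B$ meets a general slice $X\times\{x_2\}$. By
\eqref{eq:assume}, it has positive degree on some line in this slice.
By remark~\ref{rem:free}, we find a line $\ell\subset X_\reg$ such that
$\ell\times\{x_2\}$ crosses $B$ transversally at a general point, and
such that the $h_i$ remain distinct on it.

On this line each $h_i$ is a multivalued section of $\O(1)$. Write it
as $\psi(t)=t\,\psi_\infty(1/t)$ in the two standard charts. Then
$$
\psi'(t)=\psi_\infty(1/t)-t^{-1}\psi_\infty'(1/t).
$$
So $\psi'$ is a bounded algebraic function, hence constant. Each branch
is therefore single-valued on $\ell$, and the monodromy about $B$ is
trivial.

The action on the branches consequently factors through
$\pi_1(X_\reg)\times\pi_1(X_\reg)$. Choose a normal subgroup
$N\subset\pi_1(X_\reg)$ of finite index such that $N\times N$ acts
trivially. Let $\tilde X$ be the corresponding cover. The $h_i$ extend
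to $\tilde\X\times\tilde\X$ by the theorems of Riemann and Hartogs.
\end{proof}

\begin{prop}\label{prop:homogeneous}
The variety $\tilde X$ is smooth, and it is an adjoint variety.
\end{prop}

\begin{proof}
Let $y_1$ be any point in a chart of $\tilde\Y$, which we also regard
as a chart of $\Y$. Let $x_1$ be its image in $X$. Let
$E\subset T_{y_1}\tilde\Y$ be the space of values of the Hamiltonian
vector fields of $H^0(\tilde\X,L)$.

Take a framed conic in $K$ with first point $y_1$, and approximate it
by general ones. By \eqref{eq:dh} and continuity,
$-\omega(\eta_1,\cdot)$ is the differential at $y_1$ of one of the
sections $h_i(\cdot,y_2)$. Hence $\eta_1\in E$.

The points joined to $x_1$ by at most two lines form a set of dimension
at most $2n$. By lemma~\ref{lem:dominant}, there is thus a family of
smooth framed conics in $K$ for which $y_1$ is fixed and $y_2$ runs
through an open set. By the second part of lemma~\ref{lem:dh}, the
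vectors $v_1$ fill an open subset of $T_{y_1}\tilde\Y$. Since
$\eta_1=\lambda(v_1)v_1$, we obtain $E=T_{y_1}\tilde\Y$.

Global contact vector fields therefore span the tangent space at every
point of every chart of $\tilde\X$. Their values are fixed by the
isotropy groups, so these groups are trivial. Thus $\tilde X$ is a
homogeneous contact Fano manifold. Such manifolds are adjoint varieties
by Boothby's theorem, see \cite{Bea98}.
\end{proof}

\section{Classification and uniqueness}

For a simple Lie algebra $\g$, we denote its adjoint variety by
$X_\g\subset\P(\g)$. We can now prove the main result.

\begin{thm}\label{thm:main}
Let $X$ be a Fano variety of dimension $2n+1\geq3$ with quotient
singularities and with a contact structure on its smooth locus.
\begin{enumerate}
\item We have $\delta(X)>1$ if and only if $X$ is a finite quotient of
a weighted projective space.
\item We have $\delta(X)=1$ if and only if $X$ is a finite quotient of
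an adjoint variety other than $\P_{2n+1}$.
\end{enumerate}
In case (2), the tangent directions of the lines in $X_\reg$ through a
general point $x$ span $F_x$, and $F$ is the only contact structure on
$X_\reg$.
\end{thm}

\begin{proof}
We first compute $\delta$ for the models. An adjoint variety other than
$\P_{2n+1}$ contains lines, so it has $\delta=1$.

On a well-formed weighted projective space with weights $a_i$, a
contact structure with $L=\O(e)$ gives a symplectic form of weight $e$
on $\C^{2n+2}$. Its value at the origin arranges the weights in pairs
with sum $e$. A teardrop of degree $d$ lifts to a non-constant
polynomial curve whose $i$-th coordinate has degree at most $da_i/e$.
So $d\geq e/\max a_i$. Equality holds for a general affine line
parallel to an axis of maximal weight. Therefore
\begin{equation}\label{eq:wps}
1<\delta=e/\max a_i\leq2,
\end{equation}
and $\delta=2$ only for $\P_{2n+1}$.

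Now assume that $\delta(X)\geq1$. In each extremal ray take a teardrop
of minimal degree, using proposition~\ref{prop:mori}. If one of them
has degree larger than one, proposition~\ref{prop:weighted} applies.
Otherwise \eqref{eq:assume} holds, and
proposition~\ref{prop:homogeneous} applies. This proves (1) and (2).

On an adjoint variety other than $\P_{2n+1}$, lines span the contact
distribution. If $b_2=1$, this follows from lemma~\ref{lem:chow}(3). In
the remaining case of $\P(T_{\P_{n+1}})$, use the two rulings. By
remark~\ref{rem:free}, the lines which avoid the preimage of the
singular locus of $X$ are dense among those through a general point.
Their images therefore span $F_x$.

If $F'$ is another contact structure, with quotient $L'$, then
$(n+1)L'=-K$ on $X_\reg$. So $L'$ has degree one on these lines, and
they are tangent to $F'$. Hence $F'=F$.
\end{proof}

Define a finite group $C(\g)\subset\Aut(\g)$ as follows. If $\g$ has
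two root lengths, it is the common kernel of the long roots in a
maximal torus $T$ of the adjoint group. In type $A_{2k}$ it is trivial.
In the other simply laced cases it is the group of diagram
automorphisms preserving a pinning. The non-trivial groups are these.
$$
\begin{array}{c|c|c|c|c|c}
\g & A_{2k-1},\,B_k,\,D_k\ (k\geq5),\,E_6 & C_k & D_4 & F_4 & G_2\\
\hline
C(\g) & \Z/2 & (\Z/2)^{k-1} & S_3 & (\Z/2)^2 & \Z/3
\end{array}
$$
They are familiar from the shared orbits of Brylinski and Kostant
\cite{BK94}.

\begin{cor}\label{cor:cartier}
Let $X$ be as in theorem~\ref{thm:main}. Then $L$ extends to a line
bundle on $X$ if and only if $X\cong X_\g/\Gamma$, with its induced
contact structure, for a simple Lie algebra $\g$ and a subgroup
$\Gamma\subset C(\g)$. In this case the following are equivalent.
\begin{enumerate}
\item The variety $X_\g$ is not $\P_{2n+1}$.
\item The tangent directions of lines span $F$ at a general point.
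\item The contact structure on $X_\reg$ is unique.
\end{enumerate}
\end{cor}

\begin{proof}
If $L$ extends, then $\delta(X)$ is a positive integer. By
theorem~\ref{thm:main} and \eqref{eq:wps}, we have $X=X_\g/\Gamma$ for
a finite group $\Gamma$ of contact automorphisms. Thus
$\Gamma\subset\Aut(\g)$. Conversely, any such group acts freely in
codimension one by remark~\ref{rem:fixed}.

Call $\gamma\in\Aut(\g)$ \emph{admissible} if it acts trivially on the
fibres of $L$ over its fixed points. The bundle $L$ descends to $X$ if
and only if all elements of $\Gamma$ are admissible.

An element of finite order is conjugate to $\gamma=\nu a$, where $\nu$
is a diagram automorphism and $a\in(T^\nu)^0$ \cite[prop.~8.1]{Kac90}.
The torus $(T^\nu)^0$ commutes with $\gamma$ and contains a regular
one-parameter subgroup. Every component of the fixed locus of $\gamma$
therefore contains a $T$-fixed point. So $\gamma$ is admissible if and
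only if it acts trivially on the root spaces of all $\nu$-invariant
long roots. Recall that $\nu$ itself does so, except in type $A_{2k}$.
In particular, all elements of $C(\g)$ are admissible.

Now let all elements of $\Gamma$ be admissible. Suppose first that $\g$
has two root lengths. Each element of $\Gamma$ is conjugate into
$C(\g)$, and it suffices to show that $\Gamma$ lies in a torus. We use
that two commuting semisimple elements of a simply connected group lie
in a torus.
\begin{itemize}
\item In type $C$, the preimage of $\Gamma$ in the symplectic group has
exponent two. It is abelian, and its eigenspaces are symplectic.
\item In type $B$, the non-trivial elements are negatives of
reflections. The product of two different ones is not of this kind, so
$|\Gamma|\leq2$.
\item In type $F_4$, the non-trivial elements are involutions with
trace $-6$ on the representation of dimension $26$. Hence
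$26-6(|\Gamma|-1)\geq0$, and $|\Gamma|\leq4$.
\item In type $G_2$, the group has exponent three. A subgroup
$(\Z/3)^2$ would lie in a torus, hence in a conjugate of $C(\g)$. So
$|\Gamma|\leq3$.
\end{itemize}

If $\g$ is simply laced, admissible inner automorphisms are trivial. So
$\Gamma$ embeds into the outer automorphism group, and
$\gamma=\nu a\in\Gamma$ has the same order as $\nu$. Together with
admissibility, this shows that the product of the values $\alpha(a)$
over each $\nu$-orbit of simple roots is $1$. Thus $\gamma$ preserves a
pinning and is conjugate to $\nu$. This settles the cyclic case, and
shows that $\Gamma$ is trivial in type $A_{2k}$.

If $\Gamma\cong S_3$, we may assume that it contains the standard
triality. An involution in $\Gamma$ is then $\nu a$, where $\nu$ is a
standard involution and $a$ lies in the fixed group $G_2$. Conjugate
$a$ within $G_2$ into $T$. By admissibility, the two $\nu$-invariant
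simple roots are trivial on $a$. They restrict to the simple roots of
$G_2$, so $a=1$.

By theorem~\ref{thm:main}, (1) implies (2) and (3). If
$X_\g=\P_{2n+1}$, then $\Gamma$ acts by signs on a sum of symplectic
planes. Rescaling the form on one plane gives a second invariant
contact structure. There are no lines, since $\delta=2$. So (2) and (3)
both fail.
\end{proof}

\begin{rem}
The threshold $\delta=1$ cannot be lowered. Let $\g$ be of type $G_2$,
graded by the highest coroot as $\g_{-2}\oplus\dots\oplus\g_2$. Let
$O\subset\g$ be the minimal nilpotent orbit. For $q\geq3$, let $\C^*$
act on $\g_i$ with weight $q+i$. The Kostant--Kirillov form has weight
$q$. So $X_q=O/\C^*$ is a contact Fano variety with quotient
singularities, and $L=\O(q)$. Since $b_1(O)=b_2(O)=0$, we have
$b_2(X_q)=1$.

A teardrop of degree $d$ lifts to a non-constant polynomial curve in
$O$ whose component in $\g_i$ has degree at most $d(q+i)/q$. Hence
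$d\geq q/(q+2)$. Equality holds for $y+tz$, where $z\in\g_2$ and $y,z$
span a line of $X_\g$. Thus $\delta(X_q)=q/(q+2)$, which tends to $1$.

Let $a$ and $b$ be non-zero linear forms on $\g_{-2}$ and $\g_{-1}$.
For $d=1$ both are constant on the polynomial curve. All lines through
a general point therefore lie in the level sets of $a^{q-1}/b^{q-2}$,
and they cannot span the non-integrable distribution $F$. For $q=3$
uniqueness fails as well, because
$\theta+\varepsilon(a\,db-2b\,da)$ defines a different contact
structure for small $\varepsilon\neq0$.
\end{rem}

\end{document}
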